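\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator\tr{tr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Characteristic polynomials and star factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of I.P. Goulden and D.M. Jackson for the number of transitive star factorizations of any permutation, with any number of factors. The product over cycles in this formula is a characteristic polynomial, and a transposition differs from the identity by a matrix of rank one. The identity $\det(I+uv^T)=1+v^Tu$ then does the work that earlier proofs do by join-cut analysis or by representation theory.

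The class expansion of P. Biane's central elements follows at once, as does the formula of A. Lascoux and J.-Y. Thibon for power sums of Jucys-Murphy elements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Transitive star factorizations}
A \emph{star factorization} of a permutation $\sigma\in S_n$ is an expression
\[
\sigma=(i_1\ n)\cdots(i_r\ n),\qquad i_1,\dots,i_r<n .
\]
It is \emph{transitive} if its factors generate $S_n$, that is, if each of $1,\dots,n-1$ occurs among $i_1,\dots,i_r$. Let $g_r(\sigma)$ be the number of transitive star factorizations of $\sigma$ with $r$ factors.

The shortest ones were counted by I. Pak \cite{Pak} for a family of permutations, and by J. Irving and A. Rattan \cite{IR} for all permutations. I.P. Goulden and D.M. Jackson \cite{GJ} found $g_r(\sigma)$ for all $r$ and $\sigma$. Their answer does not involve the position of $n$ in the cycles of $\sigma$.

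\subsubsection{Jucys-Murphy elements}
Star factorizations appear when one expands a power of the Jucys-Murphy element $X_k=(1\ k)+\dots+(k-1\ k)$. They therefore govern two families of central elements of $\Q[S_n]$. The first consists of the power sums $X_1^r+\dots+X_n^r$, whose class expansion was found by A. Lascoux and J.-Y. Thibon \cite{LT} with vertex operators. The second consists of the elements
\[
M_n^r=\E(X_{n+1}^r)
\]
of P. Biane \cite{Biane}. Here the linear map $\E:\Q[S_{n+1}]\to\Q[S_n]$ restricts the permutations that fix $n+1$ and sends the others to $0$.

\subsubsection{Earlier proofs}
We know of the following approaches to the numbers $g_r(\sigma)$.
\begin{itemize}
\item Goulden and Jackson \cite{GJ} remove one factor and examine whether it joins or cuts cycles. They encode the outcome in a partial differential equation in two infinite families of variables. They then check an explicit solution by means of two families of hyperbolic identities.
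\item V. F\'eray \cite{Feray} lifts the Jucys-Murphy elements to the algebra of partial permutations of V. Ivanov and S. Kerov \cite{IK}. This explains the symmetry and reduces the formula to the theorem of Lascoux and Thibon.
\item M. Lassalle \cite{Lassalle} reproves the latter theorem from recurrences obtained with shifted symmetric functions. Such recurrences can also be derived by a join-cut analysis \cite{FerayComplete}.
\item Combinatorial proofs of the symmetry are due to B.E. Tenner \cite{Tenner} for the shortest factorizations, and to J. Campion Loth and A. Rattan \cite{CLR} in general. The latter authors identify $g_r(\sigma)$ with a number of monotone factorizations, which then has to be evaluated by other means.
\end{itemize}

\subsection{Content of this article}

\subsubsection{Results}\label{subsubsect:results}
We reprove the three results stated in the introduction of \cite{Feray}. The main one is Theorem \ref{th:GJ}, which implies the other two.

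\begin{Prop}\label{prop:central}
For every $r\geq0$, the function $g_r$ is constant on each conjugacy class of $S_n$.
\end{Prop}

Write $|\lambda|$ for the size of a partition $\lambda$ and $\ell(\lambda)$ for its number of parts, and set $f(t)=2t^{-1}\sinh(t/2)$.

\begin{Th}[Goulden and Jackson]\label{th:GJ}
Let $n\geq 1$ and $r\geq 0$. If $\sigma\in S_n$ has cycle type $\lambda$, then
\[
g_r(\sigma)=\frac{r!}{n!}\Big(\prod_j\lambda_j\Big)\
[t^{r-(n+\ell(\lambda)-2)}]\ f(t)^{n-2}\prod_j f(\lambda_jt).
\]
\end{Th}

For $|\lambda|\leq n$, consider the pairs $(\sigma,d)$ where $d\subseteq\{1,\dots,n\}$ and $\sigma$ is a permutation of $d$ of type $\lambda$. Extend each $\sigma$ by fixed points, and let $a_{\lambda;n}\in\Q[S_n]$ be the sum over all these pairs. If $C_\mu$ is the sum of the permutations of type $\mu$ and $\lambda$ has $m_1$ parts equal to $1$, then
\[
a_{\lambda;n}=\binom{n-|\lambda|+m_1}{m_1}\,C_{\lambda\cup1^{n-|\lambda|}} .
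\]

\begin{Th}[F\'eray, Lassalle]\label{th:Biane}
For $n\geq 1$ and $r\geq 0$,
\[
M_n^r=\sum_{|\lambda|\leq n}\bigg(\frac{r!}{(|\lambda|+1)!}\Big(\prod_j\lambda_j\Big)\
[t^{r-|\lambda|-\ell(\lambda)}]\ f(t)^{|\lambda|}\prod_jf(\lambda_jt)\bigg)\,a_{\lambda;n}.
\]
\end{Th}

\subsubsection{Tools}
Like Goulden and Jackson, we remove one factor and check that the announced answer obeys the resulting recurrence. The simplification is that we never sort this recurrence by cycle type. In the variable $q=e^t$ used by Lascoux and Thibon, the answer depends on $\sigma\in S_n$ only through
\[
\prod_j(q^{\lambda_j}-1)=\det(qI-\sigma).
\]
A single rank-one formula gives the effect of any transposition on this determinant, whether it joins or cuts. Summing over the star then produces a trace, a row sum, a column sum and one diagonal entry of a matrix, all of which can be read off. No result beyond elementary linear algebra and calculus is quoted.

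The coefficients of $\det(qI-\sigma)$ are, up to sign, the characters of the exterior powers of the permutation representation. It is well known that transpositions act simply on exterior powers \cite{Bacher}, and this has been used to count factorizations of long cycles and Coxeter elements \cite{BZ,AK,CD}. Our rank-one computation is an elementary form of that idea. We have not seen it applied to transitive star factorizations of arbitrary permutations.

\subsection{Outline of the paper}
Section \ref{sect:det} contains the lemma on determinants. Section \ref{sect:star} derives from it the statements of paragraph \ref{subsubsect:results}.

\section{Characteristic polynomials of permutations}\label{sect:det}

\subsection{Permutation matrices}\label{subsect:matrices}
Let $d$ be a set of $n\geq1$ elements, one of which is called the \emph{pivot} and written $\star$. The star transpositions are $\tau_i=(i\ \star)$ for $i\in d\setminus\{\star\}$. Permutations are composed from right to left. A permutation $\sigma$ of $d$ is identified with the matrix given by $\sigma e_i=e_{\sigma(i)}$ on the standard basis of $\R^d$.

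Fix a real number $q>1$ and a permutation $\sigma$ of $d$ of type $\lambda$. A cycle of length $m$ has characteristic polynomial $q^m-1$, so
\[
D_\sigma:=\det(qI-\sigma)=\prod_j(q^{\lambda_j}-1).
\]
We shall use the matrix
\[
K=(qI-\sigma)^{-1}\sigma=\sum_{k\geq1}q^{-k}\sigma^k .
\]
Since each $\sigma^k$ is a permutation matrix, the series shows that:
\begin{itemize}
\item every row and every column of $K$ has sum $h:=1/(q-1)$;
\item if $i$ lies in a cycle of length $m$, then $K_{ii}=1/(q^m-1)$.
\end{itemize}

\subsection{Multiplication by star transpositions}

\begin{Lem}\label{lem:det}
With this notation,
\[
\sum_{i\neq\star}\frac{D_{\sigma\tau_i}}{D_\sigma}=n-1+\tr K+nK_{\star\star}-2h .
\]
\end{Lem}

\begin{proof}
Put $v=e_i-e_\star$. Then $\tau_i=I-vv^T$, so $qI-\sigma\tau_i=(qI-\sigma)(I+Kvv^T)$. Taking determinants gives
\[
\frac{D_{\sigma\tau_i}}{D_\sigma}=1+v^TKv=1+\big(K_{ii}+K_{\star\star}-K_{i\star}-K_{\star i}\big).
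\]
The expression in parentheses vanishes for $i=\star$, so we may sum it over all $i\in d$. Its sum is $\tr K+nK_{\star\star}-h-h$.
\end{proof}

\section{Star factorizations}\label{sect:star}

\subsection{Transitive factorizations}

\subsubsection{Removing the last factor}
For a permutation $\sigma$ of $d$, let $g_r(\sigma)$ count the factorizations $\sigma=\tau_{i_1}\cdots\tau_{i_r}$ in which every element of $d\setminus\{\star\}$ occurs as an index. The set $d$ is regarded as part of the data of $\sigma$.

If $\sigma(\star)=j\neq\star$, let $\sigma^-$ be the permutation of $d\setminus\{j\}$ obtained by erasing $j$ from its cycle. It is the restriction of $\sigma\tau_j$, since $\sigma\tau_j$ fixes $j$, sends $\star$ to $\sigma(j)$ and agrees with $\sigma$ elsewhere. If $\sigma(\star)=\star$, every term involving $\sigma^-$ is read as $0$.

The next lemma is the first step in the proof of \cite[Theorem 2.1]{GJ}.

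\begin{Lem}\label{lem:rec}
For $r\geq0$, one has $g_{r+1}(\sigma)=\sum_{i\neq\star}g_r(\sigma\tau_i)+g_r(\sigma^-)$.
\end{Lem}

\begin{proof}
A transitive factorization of $\sigma$ ending in $\tau_i$ amounts to a factorization of $\sigma\tau_i$ that uses every index except possibly $i$. Those that use $i$ are counted by $g_r(\sigma\tau_i)$. The others can exist only if $\sigma\tau_i$ fixes $i$, that is, if $i=\sigma(\star)$. They are then the transitive factorizations of $\sigma^-$.
\end{proof}

\subsubsection{The explicit formula}

\begin{proof}[Proof of Theorem \ref{th:GJ} and Proposition \ref{prop:central}]
Put $q=e^t$ and
\[
G_\sigma(t)=\frac{(1-q^{-1})^{n-2}}{n!\,q}\,D_\sigma
=\frac{t^{n+\ell(\lambda)-2}}{n!}\,f(t)^{n-2}\prod_j\lambda_jf(\lambda_jt).
\]
The two expressions agree because $q^m-1=q^{m/2}\,mt\,f(mt)$ and $1-q^{-1}=q^{-1/2}\,t\,f(t)$. The theorem thus says that $g_r(\sigma)$ is the $r$-th derivative $G_\sigma^{(r)}(0)$.

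This holds for $r=0$: both sides are $1$ if $n=1$, and $0$ if $n\geq2$. By Lemma \ref{lem:rec} and induction on $r$, for all sets $d$ at once, it remains to show that
\begin{equation}\label{eq:ode}
G_\sigma'=\sum_{i\neq\star}G_{\sigma\tau_i}+G_{\sigma^-}.
\end{equation}
These functions are entire, so we may assume $t>0$ and divide by $G_\sigma$. Lemma \ref{lem:det} gives
\begin{equation}\label{eq:old}
\sum_{i\neq\star}\frac{G_{\sigma\tau_i}}{G_\sigma}=n-1+\tr K+nK_{\star\star}-2h.
\end{equation}
Let $m$ be the length of the cycle containing $\star$. Passing to $\sigma^-$ lowers $n$ and $m$ by one, so
\begin{equation}\label{eq:new}
\frac{G_{\sigma^-}}{G_\sigma}=\frac{n}{1-q^{-1}}\cdot\frac{q^{m-1}-1}{q^m-1}
=\frac{n}{q-1}-\frac{n}{q^m-1}=nh-nK_{\star\star}.
\end{equation}
This also holds for $m=1$, where both sides are $0$. Finally, the logarithmic derivative of $G_\sigma$ with respect to $t$ is
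\[
\frac{G_\sigma'}{G_\sigma}=(n-2)h-1+\sum_j\Big(\lambda_j+\frac{\lambda_j}{q^{\lambda_j}-1}\Big)
=n-1+\tr K+(n-2)h,
\]
which is the sum of \eqref{eq:old} and \eqref{eq:new}. This proves \eqref{eq:ode}, and hence the theorem. The proposition follows because $G_\sigma$ depends only on $\lambda$.
\end{proof}

\begin{Rem}
The pivot enters the computation only through the term $nK_{\star\star}$, which cancels between \eqref{eq:old} and \eqref{eq:new}. The contribution \eqref{eq:new} comes from the transitivity condition: without that condition, Lemma \ref{lem:rec} would have no term $g_r(\sigma^-)$.
\end{Rem}

\begin{Rem}
One aim of \cite{Feray} is to prove Proposition \ref{prop:central} without computing $g_r$. The idea used there, that power sums are polynomials in elementary symmetric functions, already suffices with two variables and in $\Q[S_n]$ itself. Let $n\geq2$ and $s=(n-1\ n)$. For $J\subseteq\{1,\dots,n-2\}$, put
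\[
A=\sum_{i\in J}(i\ n-1),\qquad B=sAs=\sum_{i\in J}(i\ n).
\]
The element $B+s$ commutes with all permutations of $J\cup\{n-1\}$, and hence with $A$. Likewise $A+s$ commutes with $B$. The commuting pairs $(A,B+s)$ and $(A+s,B)$ have the same sum, and the same product because $As=sB$. They therefore have the same power sums, so
\[
W_J:=(B+s)^r-B^r=(A+s)^r-A^r=sW_Js .
\]
By inclusion-exclusion, $\sum_\sigma g_r(\sigma)\sigma=\sum_J(-1)^{n-2-|J|}W_J$. This element commutes with $s$, and clearly with $S_{n-1}$, so it is central.
\end{Rem}

\subsection{Biane's elements and power sums}
We may now write $g_r(\lambda)$ for the value of $g_r$ on permutations of type $\lambda$. It remains to group products of transpositions by the set of indices they use, which is the information recorded by the partial permutations of \cite{Feray}.

\begin{proof}[Proof of Theorem \ref{th:Biane}]
Expand $X_{n+1}^r$ and group the products $(i_1\ n+1)\cdots(i_r\ n+1)$ according to the set $d'=\{i_1,\dots,i_r\}$. The products with a given $d'$ are the transitive star factorizations on $d'\cup\{n+1\}$ with pivot $n+1$. After applying $\E$, they contribute each permutation of $d'$ of type $\lambda$ exactly $g_r(\lambda\cup1)$ times. Hence
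\[
M_n^r=\sum_{|\lambda|\leq n}g_r(\lambda\cup1)\,a_{\lambda;n}.
\]
Theorem \ref{th:GJ}, applied to the partition $\lambda\cup1$ of size $|\lambda|+1$ and length $\ell(\lambda)+1$, gives the stated coefficients.
\end{proof}

\begin{Rem}
Group the terms of $X_k^r$ in the same way, by the set $d=\{i_1,\dots,i_r,k\}$. Each nonempty $d\subseteq\{1,\dots,n\}$ can arise only for $k=\max d$. Therefore, for $r\geq1$,
\[
X_1^r+\dots+X_n^r=\sum_{1\leq|\lambda|\leq n}g_r(\lambda)\,a_{\lambda;n}.
\]
Together with Theorem \ref{th:GJ}, this is the formula of Lascoux and Thibon \cite{LT}. The result on which the proof in \cite{Feray} rests is thus recovered as a corollary.
\end{Rem}

\end{document}
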